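# The complete low-energy hierarchy for networks of curved and straight elastic rods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from three-dimensional nonlinear elasticity, we compute the Γ-limit of an arbitrary finite network of thin rods, with any set of clamped joints, at every energy scaling below the bending scaling. For one free rod with energy $h^\beta$ per unit cross-section, $\beta>2$, Scardia found three models, with the single critical exponent $4$. For networks the critical exponents are

$$\beta_n=2+\frac{2}{2^n-1}=4,\ \frac83,\ \frac{16}7,\ \frac{32}{15},\dots$$

No other exponent above $2$ is critical for any network, and each $\beta_n$ is critical for a planar tree. We identify the limit at and between all these exponents.

## 1. Introduction

Consider rods of thickness $h$ with total elastic energy of order $h^{2+\beta}$.

**Previous results.** Mora and Müller [1, 2] treated a straight rod for $\beta=2$ and $\beta=4$. Scardia [3] treated all $\beta>2$ for one rod with free ends, a $C^3$ mid-line and a $C^2$ frame. She obtained a linear model for $\beta>4$, a von Kármán model for $\beta=4$, and one constrained model for all $2<\beta<4$. She also proved the result for a closed ring at $\beta=4$, and remarked that it extends to the other exponents. Further work on a single rod includes a decomposition method [4], weakly curved rods [5], equilibria [6] and incompressible rods [7].

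For several rods, Griso [8] treated curved networks in linearized elasticity. In nonlinear elasticity, Tambača and Velčić [9] treated one junction of straight rods at $\beta=2$. Blanchard and Griso [10] treated networks of straight rods for $0<\beta\le2$, in our normalization, and deferred $\beta>2$. I know of no later derivation for general networks in that range.

**What is new.** Theorem 1 extends the theorem of [3] to all finite networks, allowing cycles, corners, junctions and any number of clamps. Frames need only be Lipschitz, and the scaling need not be a power of $h$. The three-model picture fails in this generality. Theorem 2 gives, for every $d$, a tree with exactly $2d+1$ different limits. At $\beta_n$ its energy contains a stretching term of degree $2^{n+1}$ in the displacement.

Lewicka and Pakzad [11] conjectured an infinite hierarchy for shells, with exponents $2+2/(i-1)$. Our results establish such a hierarchy for rod networks, and show that exactly the orders $i=2^n$ occur. We make no claim about shells.

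The mechanism is visible in a letter T with three clamped ends. If the stem deflects by $\varepsilon$, its chord shortens by $\varepsilon^2$. This pulls the crossbar sideways by $\varepsilon^2$ and stretches it by $\varepsilon^4$. That strain balances the bending strain $h\varepsilon$ when $\beta=8/3$.

**Methods.** The compactness argument and the three-dimensional ansatz follow [2, 3, 10, 12]. The new step is an exact reduction to a finite system of convex quadratic inequalities. We analyse this system by facial reduction [13]; the exponents $2^{-j}$ in Lemma 5 are those of the error bounds of Wang and Pang [14]. Chains of pin-jointed bars with higher-order flexibility, related to our example, appear in [15].

## 2. Setting and results

Throughout, $h$ runs through a sequence tending to $0$, and $c$ denotes positive constants independent of $h$. We write $[a]$ for the matrix of $b\mapsto a\times b$. Inequalities between vectors are componentwise.

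### The body

Let $(V,\mathcal E)$ be a finite connected oriented graph with at least one edge. Loops and multiple edges are allowed. Let $V_0\subset V$ be the set of clamped vertices, possibly empty. Vertex $i$ has position $p_i\in\mathbb R^3$. Each edge $e$, from $e^-$ to $e^+$, carries the following data, whose index $e$ we usually omit:

- an arclength curve $\gamma:[0,L]\to\mathbb R^3$ from $p_{e^-}$ to $p_{e^+}$;
- a Lipschitz frame $R_*=(\tau|\nu_2|\nu_3):[0,L]\to SO(3)$ with $\tau=\gamma'$;
- a bounded connected Lipschitz domain $D\subset\mathbb R^2$ with centroid $0$.

Fix $\kappa\ge0$ and put

$$\nu(s,\xi)=\xi_2\nu_2(s)+\xi_3\nu_3(s),\qquad \Psi_h=\gamma+h\nu,\qquad I_h=(\kappa h,L-\kappa h).$$

The *tube* of $e$ is $\Psi_h(I_h\times D)$. Its *collars* are the parts over the two end subintervals of $I_h$ of length $h$. The body $\Omega_h$ is the union of the tubes and of open *joints* $J_i^h$, $i\in V$. We assume:

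- Each $\Psi_h$ is injective on $I_h\times D$. The tubes are pairwise disjoint, and so are the joints.
- The two collars of $e$ lie in $J^h_{e^-}$ and $J^h_{e^+}$ respectively. The rest of the tube meets no joint.
- The set $h^{-1}(J_i^h-p_i)$ is a bi-Lipschitz image of a fixed bounded connected Lipschitz domain, with constants independent of $h$.

A deformation $y\in H^1(\Omega_h;\mathbb R^3)$ is *admissible* if $y=\mathrm{id}$ on $J_i^h$ for all $i\in V_0$.

### The energy

On a tube, the stored energy $W_h$ at the point $\Psi_h(s,\xi)$ is a frame-indifferent Carathéodory function $W(s,\xi,F)\in[0,\infty]$, which may depend on the edge. We assume that, for some $c_0,c_1>0$ and a.e. $(s,\xi)$:

- $W\ge c_0\operatorname{dist}^2(F,SO(3))$ for all $F$;
- $W\le c_1\operatorname{dist}^2(F,SO(3))$ in a fixed neighbourhood of $SO(3)$;
- $W(s,\xi,\mathrm{Id}+G)=\frac12Q_3(s,\xi,G)+o(|G|^2)$, with $Q_3$ a quadratic form in $G$.

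The hypotheses of [3] imply these. The form $Q_3$ depends only on $\operatorname{sym}G$ and is comparable to $|\operatorname{sym}G|^2$. Outside the tubes, $W_h$ is any Borel density that satisfies the same lower bound and vanishes on $SO(3)$.

Let $0<\varepsilon=\varepsilon_h\to0$, and set

$$\eta=h\varepsilon,\qquad E_h(y)=\frac1{h^2\eta^2}\int_{\Omega_h}W_h(\cdot,\nabla y).$$

For $n\ge1$ and $0\le\lambda<\infty$, the scaling has *type* $(n,\lambda)$ if

$$\varepsilon^{2^{n-1}}/\eta\to\infty,\qquad \varepsilon^{2^n}/\eta\to\lambda .$$

It has *type* $\infty$ if $\varepsilon^k/\eta\to\infty$ for all $k$. Every scaling has a type along a subsequence. The power scaling $\eta^2=h^\beta$ has type $(n,1)$ if $\beta=\beta_n$, and type $(n,0)$ if $\beta_n<\beta<\beta_{n-1}$, where $\beta_0=\infty$.

### Limit variables

Let $\bar y(s)$ be the mean of $y\circ\Psi_h(s,\cdot)$ over $D$. We write $y_h\to(v,a,g)$ if, on every edge,

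$$\frac{(y_h-\mathrm{id})\circ\Psi_h}{\varepsilon}\to v,\qquad \frac{\nabla y_h\circ\Psi_h-\mathrm{Id}}{\varepsilon}\to[a]\qquad\text{in }L^2((0,L)\times D),$$

$$g_h:=\frac{|\bar y_h'|-1}{\eta}\rightharpoonup g\qquad\text{in }L^2(0,L).$$

The left sides are extended by zero for $s\notin I_h$. Thus $v$ is the displacement, $a$ the infinitesimal rotation and $g$ the axial strain.

Let $\mathcal V$ be the space of pairs $(v,a)$ of functions of $s$ that are $H^1$ on each edge, are continuous on the graph, vanish on $V_0$, and satisfy $v'=a\times\tau$.

For $t\in\mathbb R$ and $b\in\mathbb R^3$ define

$$G[t,b,\varphi]=(t\tau+b\times\nu\,|\,\partial_2\varphi\,|\,\partial_3\varphi)R_*^T,$$

$$Q(s,t,b)=\min_{\varphi\in H^1(D;\mathbb R^3)}\int_DQ_3(s,\xi,G[t,b,\varphi])\,d\xi .$$

This is the form $Q^0$ of [3]. By the Korn and Poincaré inequalities on $D$, a minimizer can be chosen linear in $(t,b)$ and measurable in $s$, with $\|\varphi\|_{H^1(D)}\le c(|t|+|b|)$; see [3, Remark 4.1].

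### The constraint

Let $S\subset\mathcal E$ be the set of *straight* edges, those on which $\tau$ is constant. Put

$$X=\{x:V\to\mathbb R^3:\ x=0\text{ on }V_0\},\qquad x_e=x(e^+)-x(e^-).$$

Define $A,N:X\to\mathbb R^S$, and vectors $q\in\mathbb R_+^S$, $\sigma\in\mathbb R^S$, by

$$(Ax)_e=\tau_e\cdot x_e,\qquad N(x)_e=\frac{|x_e|^2}{2L_e},\qquad q_e=\frac12\int_e|v'|^2ds,\qquad \sigma_e=\int_eg\,ds .$$

The following sets are subsets of $\mathbb R^S_+\times\mathbb R^S$. First,

$$K_{1,\lambda}=\{(q,\sigma):\sigma-\lambda q\in AX\}.$$

For $n\ge2$, let $K_{n,\lambda}$ consist of the pairs for which there are $z^0,\dots,z^{n-1}\in X$ with

$$\begin{aligned}
Az^{n-1}+q&=0,\\
Az^{j-1}+N(z^j)&\le0\qquad(2\le j\le n-1),\\
Az^0+\lambda N(z^1)&\le\sigma .
\end{aligned}\tag{1}$$

Starting from $T_0=\emptyset$, define

$$X_j=\{x\in X:x_e=0\text{ for all }e\in T_j\},$$

$$T_{j+1}=\{e\in S:(Ax)_e=0\text{ for all }x\in X_j\text{ with }Ax\le0\}.$$

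Then $T_j\subset T_{j+1}$. The *depth* of the network is the least $d$ with $T_d=T_{d+1}$. We have $d\le|S|$ and $T_j=T_d$ for $j\ge d$. Finally, put

$$\Sigma=AX+\mathbb R^S_+,\qquad K_\infty=\{(q,\sigma):q\in AX_d,\ \sigma\in\Sigma\}.$$

### Results

**Theorem 1.** Suppose the scaling has a type, and let $K$ be the corresponding set. Define

$$E_0(v,a,g)=\frac12\sum_{e\in\mathcal E}\int_0^{L_e}Q(s,g,a')\,ds$$

if $(v,a)\in\mathcal V$ and $(q,\sigma)\in K$, and $E_0=\infty$ otherwise.

**(a)** Every admissible sequence with bounded $E_h$ has a convergent subsequence. If $V_0=\emptyset$, this holds after composing with suitable rigid motions.

**(b)** If admissible $y_h\to(v,a,g)$, then $\liminf E_h(y_h)\ge E_0(v,a,g)$.

**(c)** If $E_0(v,a,g)<\infty$, there are admissible $y_h\to(v,a,g)$ with $E_h(y_h)\to E_0(v,a,g)$.

**(d)** For $n\ge2$ we have $K_{n,0}=\{q\in AX_{n-2},\ \sigma\in\Sigma\}$. For $n\ge d+2$ we have $K_{n,\lambda}=K_\infty$. Hence, as $\beta$ varies in $(2,\infty)$, the limit can change only at $\beta_1,\dots,\beta_{d+1}$.

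Every $\beta_n$ occurs. Let $u_j=(1,0,0)$ for odd $j$ and $u_j=(0,1,0)$ for even $j$. Put

$$p_0=0,\qquad p_j=p_{j-1}+u_j,\qquad p_j'=p_j+u_j\qquad(1\le j\le d).$$

The *bar* $B_j$ consists of the two edges $[p_{j-1},p_j]$ and $[p_j,p_j']$. The *staircase* is the planar tree $B_1\cup\dots\cup B_d$, clamped at $p_0,p_1',\dots,p_d'$. It can be realized by square rods joined by cubes. For $d=2$ it is a letter T.

For $r\in\mathbb R^S$, write $\bar r_j$ for the sum of $r$ over the two edges of $B_j$, and set $\bar r_{d+1}=0$.

**Theorem 2.** The staircase has depth $d$. Its constraints are $K_{1,\lambda}=\{\bar\sigma_1=\lambda\bar q_1\}$ and

$$K_{n,\lambda}=\left\{\bar q_1=\dots=\bar q_{n-1}=0,\quad \bar\sigma_1\ge\lambda\,\bar q_n^{\,2^{n-1}}\right\}\qquad(2\le n\le d+1).$$

It has exactly $2d+1$ different limits for $\beta>2$, with critical exponents $\beta_1,\dots,\beta_d$.

If the rods are identical, homogeneous and isotropic, with axial stiffness $k$, then at $\beta=\beta_n$, $n\le d$,

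$$\min_gE_0(v,a,g)=\frac12\sum_e\int_e Q(s,0,a')\,ds+\frac k4\left(\frac12\int_{B_n}|v'|^2ds\right)^{2^n}\tag{2}$$

for $(v,a)\in\mathcal V$ with $v=0$ on $B_1\cup\dots\cup B_{n-1}$. Otherwise the minimum is infinite.

**Corollary 3.** In the setting of Theorem 1, let $V_0\ne\emptyset$, let $\mathbf f\in L^2((0,L)\times D;\mathbb R^3)$ on each edge, and put

$$\mathcal L_h(y)=\varepsilon^{-1}\sum_e\int_{I_h\times D}\mathbf f\cdot(y-\mathrm{id})\circ\Psi_h .$$

Then $\inf(E_h-\mathcal L_h)\to\min\big(E_0-\sum_e\int_{(0,L)\times D}\mathbf f\cdot v\big)$. Almost minimizers converge, along subsequences, to minimizers.

## 3. The finite-dimensional problem

**Lemma 4.**

(i) For each $j\ge1$ there is $\zeta^j\in X_{j-1}$ with $A\zeta^j=0$ on $T_j$ and $A\zeta^j\le-1$ on $S\setminus T_j$. There is also $\omega^j\in\mathbb R_+^S$, positive on $T_j$ and orthogonal to $AX_{j-1}$.

(ii) Every solution of (1) satisfies $z^j\in X_{j-1}$ and $Az^j=0$ on $T_j$, for $1\le j\le n-1$. In particular, $q=0$ on $T_{n-1}$.

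(iii) System (1) is solvable if it is solvable when, for each $j$, the inequality containing $N(z^j)$ is imposed only on $T_j$.

(iv) Theorem 1(d) holds.

*Proof.* (i) For each $e\notin T_j$ choose $x\in X_{j-1}$ with $Ax\le0$ and $(Ax)_e\le-1$. Let $\zeta^j$ be the sum of these vectors.

For $e\in T_j$, the inequalities $Ax\le0$ imply $-(Ax)_e\le0$ on $X_{j-1}$. Farkas' lemma gives $\mu\ge0$ with $(Ax)_e+\mu\cdot Ax=0$ on $X_{j-1}$. Summing these relations over $e\in T_j$ gives $\omega^j$.

(ii) We have $Az^j\le0$ for $j\ge1$, and $z^1\in X_0$. If $z^j\in X_{j-1}$, then $Az^j=0$ on $T_j$ by the definition of $T_j$. For $j\le n-2$ this forces $N(z^{j+1})=0$ on $T_j$, that is, $z^{j+1}\in X_j$.

(iii) For $j=n-1,\dots,1$ in turn, add a large multiple of $\zeta^j$ to $z^{j-1}$. This makes the inequality containing $N(z^j)$ true off $T_j$, and leaves it unchanged on $T_j$. It does not change $N(z^{j-1})$ on $T_{j-1}$, nor any line already treated.

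(iv) By (ii), $(q,\sigma)\in K_{n,\lambda}$ implies $q\in AX_{n-2}$ and $\sigma\in\Sigma$. Conversely, for such a pair choose $z^{n-1}\in X_{n-2}$ and $z^0$ with $Az^{n-1}=-q$ and $Az^0\le\sigma$.

If $\lambda=0$, take for $z^j$ a large multiple of $\zeta^j$, successively for $j=n-2,\dots,1$. This solves (1), because $N(z^{j+1})=0$ on $T_j$.

If $n\ge d+2$, then $N(z^{n-1})=0$ on $T_{n-1}=T_{n-2}$. Take $z^1=\dots=z^{n-2}=0$ and apply (iii). ∎

**Lemma 5.** Let $q\ge0$. Suppose that $x^h\in X$ satisfy

$$Ax^h+\varepsilon^2(q+o(1))=\eta(\sigma+o(1)),\tag{3}$$

$$Ax^h+N(x^h)\le\eta(\sigma+o(1)).\tag{4}$$

Then $(q,\sigma)\in K$.

*Proof.* We use the following closedness principle. For a fixed finite system of linear equations and inequalities, the right sides for which it is solvable form a finitely generated cone, hence a closed set.

For type $(1,\lambda)$, (3) gives $A(x^h/\eta)\to\sigma-\lambda q$, and we are done.

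For all other types $\eta=o(\varepsilon^2)$, so $A(x^h/\varepsilon^2)\to-q$. Also, (4) gives $\sigma\in\Sigma$. Put $\delta_j=\eta^{2^{-j}}$. We claim that, for each $j$,

$$|x^h_e|\le c\delta_j\quad(e\in T_j),\qquad \operatorname{dist}(x^h,X_j)\le c\delta_j.\tag{5}$$

The first bound implies the second, since $X$ is finite-dimensional. The claim is trivial for $j=0$. If it holds for $j-1$, then (4) and $\omega^j\perp AX_{j-1}$ give

$$\omega^j\cdot N(x^h)\le c\eta-\omega^j\cdot Ax^h\le c\delta_{j-1}=c\delta_j^2.$$

This proves (5).

For type $(n,0)$ we have $\delta_{n-2}=o(\varepsilon^2)$. Hence $q\in AX_{n-2}$, and Lemma 4(iv) applies. For type $\infty$ we have $\delta_d=o(\varepsilon^2)$, so $q\in AX_d$.

There remains the case $n\ge2$, $\lambda>0$. Put

$$t_j=\varepsilon^{2^{n-j}},\qquad\text{so that}\qquad t_{n-1}=\varepsilon^2,\quad t_j^2=t_{j-1},\quad t_0/\eta\to\lambda.\tag{6}$$

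Since $\lambda>0$, $t_j$ is comparable to $\delta_j$. Along a subsequence, $x_e^h/t_j\to b^j_e$ for all $e\in T_j$ and $1\le j\le n-1$.

Apply the closedness principle to $x^h/t_{n-1}$. It gives $z^{n-1}$ with $Az^{n-1}=-q$ and $z^{n-1}_e=b^{n-1}_e$ on $T_{n-1}$.

For $1\le j\le n-2$, divide (4) by $t_j=t_{j+1}^2\gg\eta$ and apply the principle to $x^h/t_j$. It gives $z^j$ with

$$z^j_e=b^j_e\quad(e\in T_j),\qquad (Az^j)_e+\frac{|b_e^{j+1}|^2}{2L_e}\le0\quad(e\in T_{j+1}).$$

Finally, dividing (4) by $\eta$ gives $z^0$ with $(Az^0)_e+\lambda|b_e^1|^2/(2L_e)\le\sigma_e$ on $T_1$. Lemma 4(iii) completes the proof. ∎

## 4. Compactness and the lower bound

We use the rigidity theorem of Friesecke, James and Müller [12]. If $U$ is a bounded connected Lipschitz domain and $y\in H^1(U;\mathbb R^3)$, there is $R\in SO(3)$ with

$$\|\nabla y-R\|_{L^2(U)}\le c(U)\,\|\operatorname{dist}(\nabla y,SO(3))\|_{L^2(U)}.$$

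The constant is invariant under dilations, and uniform over uniformly bi-Lipschitz equivalent domains.

With $\nabla_h=(\partial_s|h^{-1}\partial_2|h^{-1}\partial_3)$ we have $\nabla_h\Psi_h=R_*+O(h)$ in $L^\infty$, even for $\xi$ in a square containing $D$. Thus pieces of a tube of length comparable to $h$ are, after dilation, uniformly bi-Lipschitz images of $(0,1)\times D$. The Jacobian of $\Psi_h$ is $h^2(1+O(h))$.

Let $E_h(y_h)\le M$. All bounds on unsquared norms in Steps 1–3 are proportional to $\sqrt M$; we suppress this factor.

**Step 1: rotations.** Partition each $I_h$ into intervals with lengths in $[h,2h]$, the first and last having length $h$. Apply rigidity on every joint, and on every piece of tube over two consecutive intervals. On a clamped joint choose the rotation $\mathrm{Id}$.

These sets have bounded overlap, and consecutive ones share a volume at least $ch^3$. Since $\int_{\Omega_h}\operatorname{dist}^2(\nabla y_h,SO(3))\le ch^2\eta^2$, the squared differences of consecutive rotations sum to at most $c\eta^2/h$.

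Assign to both endpoints of a collar interval the rotation of its joint. Assign to every other partition point the rotation of the piece around it. Interpolate along minimizing geodesics of $SO(3)$, and extend by constants to $[0,L]$. We obtain a field $R_h$, continuous on the graph, with

$$\|R_h'\|_{L^2}\le c\varepsilon,\qquad \nabla y_h\circ\Psi_h=R_h(\mathrm{Id}+\eta G_h),\qquad \|G_h\|_{L^2(I_h\times D)}\le c.\tag{7}$$

**Step 2: positions.** Define $m_h$ and $\varphi_h$ by

$$\bar y_h'=R_h\tau+\eta m_h,\qquad y_h\circ\Psi_h=\bar y_h+hR_h\nu+h\eta\varphi_h.\tag{8}$$

Then $m_h$ is the cross-sectional mean of $R_hG_h\partial_s\Psi_h$, and $\varphi_h$ has zero cross-sectional mean. Differentiating gives

$$R_hG_h\nu_k=\partial_k\varphi_h\quad(k=2,3),\qquad R_hG_h\partial_s\Psi_h=m_h+\varepsilon^{-1}R_h'\nu+h\partial_s\varphi_h.\tag{9}$$

So $m_h$ is bounded in $L^2$, and $\varphi_h$ in $L^2(I_h;H^1(D))$. Extend $G_h,m_h,\varphi_h$ by zero outside $I_h$.

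Poincaré's inequality on the joints gives $x^h\in X$ with

$$\|y_h-p_i-x^h(i)-R_h(i)(\mathrm{id}-p_i)\|_{L^2(J_i^h)}\le ch^2\eta.$$

Hence each collar interval at $i$ contains a point $s$ where

$$\bar y_h(s)=p_i+x^h(i)+R_h(i)(\gamma(s)-p_i)+O(h^{1/2}\eta).$$

The field $R_h$ is constant between this point and the vertex. Integrating (8) therefore gives, for $s\in I_h$,

$$\bar y_h(s)-\gamma(s)=x^h(e^-)+\int_0^s\big((R_h-\mathrm{Id})\tau+\eta m_h\big)+O(h^{1/2}\eta),\tag{10}$$

and

$$x_e^h=\int_0^L\big((R_h-\mathrm{Id})\tau+\eta m_h\big)+O(h^{1/2}\eta).\tag{11}$$

**Step 3: compactness.** At a clamped vertex, $R_h=\mathrm{Id}$ and $x^h=0$. If there is none, arrange this at one vertex by a rigid motion. By connectedness, (7) and (11),

$$\|R_h-\mathrm{Id}\|_{H^1}+|x^h|\le c\varepsilon.$$

If $y_h$ is already known to converge, as in (b), this bound follows from (7) and (10) without any rigid motion.

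Along a subsequence, $(R_h-\mathrm{Id})/\varepsilon$ converges weakly in $H^1$ and uniformly. The limit is skew, and we call it $[a]$. We may also assume $x^h/\varepsilon\to x$, and $m_h\rightharpoonup m$, $G_h\rightharpoonup G$, $\varphi_h\rightharpoonup\varphi$.

By (7), (8), (10) and (11), the two required strong convergences hold, with $v(s)=x(e^-)+\int_0^sa\times\tau$, and $(v,a)\in\mathcal V$. Moreover,

$$|g_h|\le|m_h|,\qquad 0\le g_h-m_h\cdot R_h\tau\le\tfrac12\eta|m_h|^2.\tag{12}$$

Thus $g_h\rightharpoonup g=m\cdot\tau$. This proves (a).

**Step 4: the constraint.** On a straight edge put $d_h=(R_h-\mathrm{Id})\tau$. Then $\tau\cdot d_h=-\frac12|d_h|^2$, and $d_h/\varepsilon\to v'$ uniformly. By (11) and Cauchy–Schwarz,

$$(Ax^h)_e+\frac12\int_0^L|d_h|^2=\eta(\sigma_e+o(1)),\qquad N(x^h)_e\le\frac12\int_0^L|d_h|^2+O(\varepsilon\eta).$$

These give (3) and (4). By Lemma 5, $(q,\sigma)\in K$.

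**Step 5: the energy.** Passing to the limit in (9) in the sense of distributions gives $G\nu_k=\partial_k\varphi$ and $G\tau=m+a'\times\nu$. Hence

$$\operatorname{sym}G=\operatorname{sym}G[g,a',\varphi+(m\cdot\nu)\tau].\tag{13}$$

The function

$$\varpi_r(s,\xi)=\sup_{0<|F|\le r}|F|^{-2}\left|W(s,\xi,\mathrm{Id}+F)-\tfrac12Q_3(s,\xi,F)\right|$$

is uniformly bounded for small $r$, and tends to $0$ a.e. as $r\to0$. By Egorov's theorem it tends to $0$ uniformly on a set $U\subset(0,L)\times D$ whose complement has arbitrarily small measure.

Let $\widehat G_h$ equal $G_h$ where $|G_h|\le\eta^{-1/2}$, and $0$ elsewhere. Then $\widehat G_h\rightharpoonup G$. By frame indifference, the tube contributes at least $\frac12\int_UQ_3(\widehat G_h)-o(1)$ to $E_h(y_h)$.

Use weak lower semicontinuity, let $U$ exhaust the cylinder, and apply (13). The lower limit of the contribution is at least $\frac12\int_0^LQ(s,g,a')\,ds$. Summing over the edges, along a subsequence realizing the lower limit of $E_h(y_h)$, proves (b). ∎

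## 5. Recovery sequences

Fix $(v,a,g)$ with $E_0(v,a,g)<\infty$, and let $x\in X$ be the vertex values of $v$. Then $x_e=\int_0^La\times\tau$ and $Ax=0$.

Let $x^h\in X$ satisfy $x^h/\varepsilon\to x$. We say that an edge *closes* if there are $a_h\to a$ in $H^1(0,L)$, equal to $a$ at both endpoints, with

$$\int_0^L\big(\exp(\varepsilon[a_h])-\mathrm{Id}\big)\tau\,ds+\eta\int_0^Lg\tau\,ds=x^h_e+o(\eta).\tag{14}$$

### From closed edges to deformations

**Lemma 6.** If every edge closes, then the conclusion of Theorem 1(c) holds.

*Proof.* Divide $[0,L]$ into equal intervals of length between $2(\kappa+1)h$ and $4(\kappa+1)h$. Let $\tilde a_h$ be the piecewise affine interpolant of $a_h$. On the two end intervals, keep its nodal values but make it constant on the outer half and affine on the inner half.

Averaging over the intervals is an $L^2$ contraction that converges strongly to the identity. The change of the derivative on the end intervals is controlled by the $L^2$ norm of $a_h'$ there. Thus $\tilde a_h\to a$ in $H^1$. Also,

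$$\|\tilde a_h'\|_\infty\le ch^{-1/2},\qquad \|\tilde a_h-a_h\|_{L^2}\le ch\|\tilde a_h'-a_h'\|_{L^2}=o(h).$$

Since $\eta=h\varepsilon$, (14) remains true for $\tilde a_h$. Put $R_h=\exp(\varepsilon[\tilde a_h])$.

Let $\varphi\in L^2(0,L;H^1(D))$ realize the minimum defining $Q(s,g,a')$. Choose smooth $m_h\to g\tau$ in $L^2$ and smooth $\varphi_h\to\varphi$ in $L^2(0,L;H^1(D))$. We may take both to vanish for $s$ within $(\kappa+1)h$ of the endpoints, with $\|m_h\|_\infty+\|\varphi_h\|_{C^1}\le ch^{-1/2}$.

By (14), after adding to $m_h$ a fixed bump function times a vector tending to zero, we have exactly

$$\int_0^L\big((R_h-\mathrm{Id})\tau+\eta m_h\big)=x^h_e.$$

Define $y_h$ on each tube by

$$y_h\circ\Psi_h=p_{e^-}+x^h(e^-)+\int_0^s(R_h\tau+\eta m_h)+hR_h\nu+h\eta\varphi_h,$$

and on $J_i^h$ by

$$y_h=p_i+x^h(i)+\exp(\varepsilon[a(i)])(\mathrm{id}-p_i).$$

The definitions agree on the collars. So $y_h$ is admissible, and the joints carry no energy. On a tube, $\nabla y_h\circ\Psi_h=R_h(\mathrm{Id}+\eta G_h)$ with

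$$G_h=R_h^T\big(m_h+\varepsilon^{-1}R_h'\nu+h\partial_s\varphi_h\,\big|\,\partial_2\varphi_h\,\big|\,\partial_3\varphi_h\big)(\nabla_h\Psi_h)^{-1}.$$

Hence $G_h\to G[g,a',\varphi]$ in $L^2$, and $r_h:=\eta\|G_h\|_\infty\to0$. The Taylor error in the energy is at most $c\int\varpi_{r_h}|G_h|^2$, which tends to zero. Thus $E_h(y_h)\to E_0(v,a,g)$.

The convergence of displacements and gradients is immediate from the formulas. Finally, $\bar y_h'=R_h\tau+\eta(m_h+O(h^{1/2}))$, so $g_h\to g$ as in (12). ∎

### Curved edges

**Lemma 7.** An edge that is not straight always closes.

*Proof.* The map $\phi\mapsto\int_0^L\phi\times\tau$ sends $C_c^\infty((0,L);\mathbb R^3)$ onto $\mathbb R^3$. Indeed, a nonzero vector orthogonal to its range would be parallel to $\tau(s)$ for all $s$, and the continuous unit field $\tau$ would be constant.

Let $\Lambda$ be a linear right inverse. The map

$$F(t,b)=t^{-1}\int_0^L\big(\exp(t[a+\Lambda b])-\mathrm{Id}\big)\tau\,ds$$

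extends smoothly to $t=0$, with $F(0,b)=x_e+b$. By the implicit function theorem, the equation

$$F(\varepsilon,b_h)=\varepsilon^{-1}x_e^h-h\int_0^Lg\tau$$

has solutions $b_h\to0$. Take $a_h=a+\Lambda b_h$. ∎

### Straight edges

From now on put $l=\varepsilon+h$ and assume

$$x^h=\varepsilon x+O(\varepsilon l).\tag{15}$$

Fix a straight edge, and let $\Pi$ be the orthogonal projection onto $\tau^\perp$. For small $w\in\tau^\perp$ put $f(w)=1-\sqrt{1-|w|^2}$. The unit vector near $\tau$ with transverse part $w$ is $\tau+w-f(w)\tau$.

Let

$$\chi_h(s)=(L-l)^{-1}\min\{1,\ s/l,\ (L-s)/l\}.$$

Then $\int\chi_h=1$, $\int\chi_h^2\le(L-l)^{-1}$ and $\|\chi_h\|_{H^1}\le cl^{-1/2}$. Define

$$w_h=\Pi\exp(\varepsilon[a])\tau+\chi_h\left(\Pi x_e^h-\int_0^L\Pi\exp(\varepsilon[a])\tau\right).$$

The bracket is $O(\varepsilon l)$ by (15). Therefore

$$\int_0^Lw_h=\Pi x_e^h,\qquad \frac{w_h}{\varepsilon}\to v'\ \text{ in }H^1,\qquad \int_0^Lf(w_h)=\varepsilon^2(q_e+O(l)).\tag{16}$$

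If $q_e=0$, then $a$ is parallel to $\tau$, so $w_h=\chi_h\Pi x_e^h$. In that case we have the sharper bound

$$0\le\int_0^Lf(w_h)\le(1+cl)N(x^h)_e.\tag{17}$$

Define the *spare length* of the edge by

$$\Delta_e=\eta\sigma_e-(Ax^h)_e-\int_0^Lf(w_h).$$

**Lemma 8.** If $\Delta_e=\Delta'+o(\eta)$ with $0\le\Delta'=o(\varepsilon^2)$, then the edge closes.

*Proof.* Fix $\psi\in C_c^\infty((0,L);\tau^\perp)$ with $\int\psi=0$ and $\|\psi\|_{L^2}=1$. Since $D^2f\ge\mathrm{Id}$, for small $t$ one of the two signs gives

$$\int f(w_h\pm t\psi)\ge\int f(w_h)+t^2/2.$$

By the intermediate value theorem there is $\alpha_h$, with $|\alpha_h|\le\sqrt{2\Delta'}=o(\varepsilon)$, such that $\tilde w_h=w_h+\alpha_h\psi$ satisfies $\int f(\tilde w_h)=\int f(w_h)+\Delta'$.

The map $\Phi(b)=(\Pi\exp([b])\tau,\ b\cdot\tau)$ has derivative $b\mapsto(b\times\tau,\ b\cdot\tau)$ at $0$. It is therefore a local diffeomorphism from $\mathbb R^3$ to $\tau^\perp\times\mathbb R$. Put

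$$a_h=\varepsilon^{-1}\Phi^{-1}(\tilde w_h,\ \varepsilon a\cdot\tau).$$

Then $a_h\to a$ in $H^1$, and $a_h=a$ at the endpoints. Moreover,

$$\big(\exp(\varepsilon[a_h])-\mathrm{Id}\big)\tau=\tilde w_h-f(\tilde w_h)\tau .$$

Integrating gives (14). ∎

### Proof of Theorem 1(c)

By Lemmas 6–8, it suffices to find $x^h$ satisfying (15) for which every straight edge meets the hypothesis of Lemma 8.

**Type $(1,\lambda)$.** Take $x^h=\varepsilon x+\eta z^0$ with $Az^0=\sigma-\lambda q$. By (16),

$$\Delta_e=\eta\lambda q_e-\varepsilon^2(q_e+o(1))=o(\eta).$$

**Type $(n,\lambda)$ with $n\ge2$ and $\lambda\ge0$.** Let $z^0,\dots,z^{n-1}$ solve (1), and let $t_j$ be as in (6). Put $\rho=l+\eta/t_1$, which tends to zero, and $\theta_j=\rho^{2^{j-n}}$. Then

$$\rho\ll\theta_{n-1}\ll\dots\ll\theta_1\ll1.$$

Define

$$x^h=\varepsilon x+\sum_{j=1}^{n-1}t_j(z^j+\theta_j\zeta^j)+\eta z^0.$$

This satisfies (15). For each $j\ge1$, the number $\eta$ and all terms of the sum with index below $j$ are $O(\rho t_j)$.

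If $e\in S\setminus T_{n-1}$, then (16) and $Az^{n-1}=-q$ give

$$\Delta_e=\varepsilon^2\big(\theta_{n-1}|(A\zeta^{n-1})_e|+O(\rho)\big).\tag{18}$$

This is positive for small $h$, and is $o(\varepsilon^2)$.

Now let $e\in T_j\setminus T_{j-1}$ with $1\le j\le n-1$. By Lemma 4,

$$q_e=0,\qquad x_e=0,\qquad z^k_e=\zeta^k_e=0\ \ (k>j),\qquad (Az^j)_e=(A\zeta^j)_e=0.$$

Thus $x_e^h=t_j(z_e^j+O(\theta_j))$, and (17) gives

$$0\le\int f(w_h)\le t_{j-1}\big(N(z^j)_e+c\theta_j\big).$$

If $j\ge2$, then $(A\zeta^{j-1})_e\le-1$. Using (1),

$$\Delta_e\ge t_{j-1}\big(-(Az^{j-1})_e-N(z^j)_e+\theta_{j-1}-c\theta_j\big)>0$$

for small $h$. Also $\Delta_e=O(t_{j-1})=o(\varepsilon^2)$.

If $j=1$, the last line of (1) and $t_0/\eta\to\lambda$ give

$$\Delta_e\ge\eta\big(\sigma-Az^0-\lambda N(z^1)\big)_e-o(\eta)\ge-o(\eta).$$

Also $\Delta_e=O(\eta)=o(\varepsilon^2)$. Lemma 8 applies with $\Delta'=\max\{\Delta_e,0\}$.

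**Type $\infty$.** Choose $z\in X_d$ and $z^0\in X$ with $Az=-q$ and $Az^0\le\sigma$. Put $\rho=l+\eta/\varepsilon^2$ and

$$x^h=\varepsilon x+\varepsilon^2(z+\rho^{1/2}\zeta^{d+1})+\eta z^0.$$

Off $T_d=T_{d+1}$, the computation (18) applies. On $T_d$ we have $q_e=0$ and $x_e^h=\eta z^0_e$. Hence $\Delta_e=\eta(\sigma-Az^0)_e+O(\eta^2)$ by (17), and Lemma 8 applies again.

This completes the proof of Theorem 1. ∎

*Proof of Corollary 3.* Steps 1–3 of Section 4 give $|\mathcal L_h(y)|\le c\sqrt{E_h(y)}$ for every admissible $y$. Comparison with the identity shows that almost minimizers have bounded energy. The load term is continuous for our convergence, so Theorem 1(a)–(c) gives the result. ∎

## 6. Proof of Theorem 2

For $z\in X$, adding the contributions of the two edges of $B_j$ gives

$$\overline{(Az)}_j=-u_j\cdot z(p_{j-1}).\tag{19}$$

In particular $\overline{(Az)}_1=0$. Conversely, let $r\in\mathbb R^S$ satisfy $\bar r_1=0$. Write $r_j'$ for its value on $[p_j,p_j']$, and define $Zr\in X$ by

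$$(Zr)(p_j)=r_j'u_j+\bar r_{j+1}u_{j+1}\qquad(1\le j\le d).$$

Since $u_j\perp u_{j+1}$, we have $AZr=-r$. Therefore $AX=\{\bar r_1=0\}$ and $\Sigma=\{\bar r_1\ge0\}$. This gives the formula for $K_{1,\lambda}$.

If $r=0$ on $B_1\cup\dots\cup B_j$, then

$$Zr=0\ \text{ at }p_0,\dots,p_{j-1},\qquad |(Zr)(p_j)|=|\bar r_{j+1}|.\tag{20}$$

**Depth.** We show by induction that $T_j=B_1\cup\dots\cup B_j$ for $j\le d$. If this holds for $j-1$, then $X_{j-1}$ consists of the elements of $X$ vanishing at $p_0,\dots,p_{j-1}$. So (19) gives $B_j\subset T_j$. If $r$ is the indicator of $B_{j+1}\cup\dots\cup B_d$, then $Zr\in X_{j-1}$ shows that no later edge belongs to $T_j$. Hence the depth is $d$.

**Constraints.** Let $2\le n\le d+1$, and suppose (1) holds. By Lemma 4(ii), $\bar q_1=\dots=\bar q_{n-1}=0$ and $z^j(p_{j-1})=0$. Thus $\overline{N(z^j)}_j=|z^j(p_j)|^2$. Sum the three lines of (1) over $B_n$, $B_j$ and $B_1$ respectively. By (19),

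$$|z^{n-1}(p_{n-1})|\ge\bar q_n,\qquad |z^{j-1}(p_{j-1})|\ge|z^j(p_j)|^2,\qquad \bar\sigma_1\ge\lambda|z^1(p_1)|^2,$$

where the first inequality is trivial if $n=d+1$. Hence $\bar\sigma_1\ge\lambda\bar q_n^{\,2^{n-1}}$.

Conversely, assume the stated conditions. Set $z^{n-1}=Zq$ and $z^{j-1}=ZN(z^j)$ for $j=n-1,\dots,2$. By (20), these are well defined, $z^j\in X_{j-1}$, and $|z^1(p_1)|^2=\bar q_n^{\,2^{n-1}}$. So $\sigma-\lambda N(z^1)\in\Sigma$, which provides $z^0$.

**The limits are distinct.** By these formulas and Theorem 1(d), all $\beta<\beta_d$ give the same constraint, namely $q=0$ and $\bar\sigma_1\ge0$. So there are at most $2d+1$ limits.

Let $v\ne0$ be a smooth transverse displacement supported inside one edge of $B_n$, and let $a=\tau\times v'$. With $g=0$, the limit energy is finite exactly when $\beta>\beta_n$. With $\int_{B_1}g=\bar q_n^{\,2^{n-1}}$, it is finite at $\beta_n$ and infinite for $\beta<\beta_n$. These tests separate all $2d+1$ regimes.

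**The isotropic case.** Here $Q(s,t,b)=kt^2+Q(s,0,b)$, where $k$ is Young's modulus times $|D|$; see [3, Remark 4.2]. Since $B_1$ has length $2$, the least stretching energy for given $\bar\sigma_1$ is $k\bar\sigma_1^2/4$. This gives (2). ∎

## 7. Special cases

**One rod with free ends.** Take one edge with two distinct vertices, $V_0=\emptyset$, $\kappa=0$, and the collars as joints. Either $S=\emptyset$, or $AX=\mathbb R$ and $d=0$. In both cases the constraint is void.

In the notation of [3], the twist is $w=a\cdot\tau$ and the bending strain is $R_*^T[a']R_*$. By (8),

$$\tau\cdot(\bar y_h'-\tau)=\eta\,m_h\cdot\tau-\tfrac12|(R_h-\mathrm{Id})\tau|^2.$$

The derivative $u'$ of the extension variable in [3] is the limit of the left side, divided by $\eta$ if $\beta\ge4$ and by $\varepsilon^2$ if $\beta<4$. Hence:

- for $\beta>4$, $g=u'$;
- for $\beta=4$, $g=u'+\frac12|v'|^2$;
- for $2<\beta<4$, $u'=-\frac12|v'|^2$, and $g$ can be minimized out.

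These are the three models of [3], now for Lipschitz frames.

**No straight edges.** If $S=\emptyset$, the functional $E_0$ is the same for every scaling $\varepsilon\to0$, whatever the cycles and clamps. This covers closed rings, and arches clamped at both ends, for all $\beta>2$.

**At most one clamp.** Let $i_0$ be the clamped vertex, or any vertex if there is none. The contraction $x(i)=p_{i_0}-p_i$ has $(Ax)_e=-L_e<0$ for all $e\in S$. So $d=0$ and $\Sigma=\mathbb R^S$. The constraints for $\beta>4$, $\beta=4$ and $2<\beta<4$ are, respectively,

$$\sigma\in AX,\qquad \sigma-q\in AX,\qquad q\in AX.$$

Critical exponents in $(2,4)$ therefore require both straight rods and at least two clamps.
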